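\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\be}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\title[The Muskat problem with surface tension and large corners]{The two-phase Muskat problem with surface tension and corners of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the planar two-phase Muskat problem with surface tension and arbitrary positive viscosities has, for every initial corner, a self-similar solution whose interface is smooth and embedded at all positive times. There is no restriction on the angle. Two crossing lines, and more generally every symmetric star of rays, generate two such solutions with different topology, so that uniqueness fails. We also show that a sufficiently sharp corner overturns instantly. In particular, there are Lipschitz initial data for which the graph formulation has no solution on any time interval.
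\end{abstract}
\maketitle

\section{Introduction}\label{Sec:1}

We consider two incompressible fluids with viscosities $\mu_\pm>0$ in a horizontal porous medium, identified with $\R^2=\C$. They occupy open sets $\Omega^\pm(t)$ with common boundary $\Gamma(t)$ and move according to
\begin{equation}\label{P}
\left.
\begin{aligned}
\mu_\pm v^\pm=-\nabla p^\pm,\qquad \dv v^\pm&=0&&\text{in $\Omega^\pm(t)$},\\
p^--p^+=\kappa,\qquad v^\pm\cdot\nu&=V&&\text{on $\Gamma(t)$}
\end{aligned}
\right\}
\end{equation}
for $t>0$. Here $v^\pm$ and $p^\pm$ are the velocities and pressures, $\nu$ is the unit normal pointing into $\Omega^+(t)$, $V$ is the normal velocity, and the curvature $\kappa$ is nonnegative where $\Omega^-(t)$ is convex. The permeability and the surface tension coefficient have been scaled to $1$. This is the Muskat problem \cite{Mu34} with surface tension. For equal viscosities and $\Gamma(t)=\{y=f(t,x)\}$ it reduces to the contour integral equation studied in \cite{MM21}, with gravity set to zero, cf.\ \cite{M19}.

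For graphs of subcritical regularity the local theory of \eqref{P} is well developed. Well-posedness holds in $H^s(\R)$, $s>3/2$, by Nguyen \cite{N20}, and in $W^s_p(\R)$, $p\in(1,2]$, $s\in(1+1/p,2)$, by A.-V.~Matioc and B.-V.~Matioc \cite{MM21} when the viscosities are equal. General viscosities are treated in the $L_p$-setting in \cite{MM23}. Chen, Hu, and Nguyen \cite{CHN1} reach critical regularity for equal viscosities. Their result covers ${\rm C}^1$-data and Lipschitz data which are close to a smooth function in a critical norm. For different viscosities they assume a logarithmic modulus of continuity of the slope \cite{CHN2}. Global solutions with large slope and small critical norm are obtained in \cite{L24}.

The problem \eqref{P} is invariant under $(t,z)\mapsto(h^3t,hz)$, and the simplest large data of critical regularity are corners. Self-similar solutions starting from an almost flat corner were constructed for the one-phase problem by Agrawal and Patel \cite{AP25}, and from an almost flat cone by Wan and Yang \cite{WY26}. Small corners in the gravity driven problem are treated in \cite{GGNP,GGHP}. For large corners and surface tension we know only of formal and numerical studies of the one-phase problem \cite{GMV06,MSV06}, in which a sharp tip retreats and forms a lobe. The main question is whether the neck behind such a lobe closes. For inviscid fluids it does: computed self-similar profiles intersect themselves below a critical angle, see \cite{BK05}.

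Our aim is to solve \eqref{P} for all corners and all viscosities. A \emph{profile} consists of two disjoint open sets $\Omega^\pm$, whose common boundary $\Gamma=\C\setminus(\Omega^+\cup\Omega^-)$ is a smooth, properly embedded one-dimensional manifold, and of functions $p^\pm\in{\rm C}^\infty(\ov{\Omega^\pm})$ with $\nabla p^\pm\in L_2(\Omega^\pm)$, such that
\begin{equation}\label{S}
\Delta p^\pm=0\quad\text{in $\Omega^\pm$},\qquad \p_\nu p^\pm=-\mu_\pm\, z\cdot\nu\quad\text{and}\quad p^--p^+=\kappa\quad\text{on $\Gamma$}.
\end{equation}
A profile defines a classical solution to \eqref{P} for all $t>0$ by
\begin{equation}\label{SS}
\Omega^\pm(t):=h\,\Omega^\pm,\qquad p^\pm(t,z):=h^{-1}p^\pm(z/h),\qquad h:=(3t)^{1/3}.
\end{equation}
As initial data for $\Omega^-$ we take the cones
\[
\mathcal C_{m,\alpha}:=\{re^{i\vartheta}\,:\, r>0,\ \dist(\vartheta,2\pi\Z/m)<\alpha\},\qquad 1\leq m\in\N,\quad 0<\alpha<\pi/m.
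\]
The case $m=1$ is an arbitrary corner, and $m=2$ is an arbitrary pair of crossing lines.

\begin{thm}\label{MT1}
Let $\mu_\pm>0$, $m\geq1$, and $\alpha\in(0,\pi/m)$. Then there exists a profile which is symmetric about the lines $e^{ij\pi/m}\R$, $j\in\Z$, and has the following properties:
\begin{itemize}
\item[(i)] $\Gamma$ consists of $m$ disjoint curves, $\Omega^-$ has $m$ components, and $\Omega^+$ is connected;
\item[(ii)] The part of $\Gamma$ in $\{0\leq\arg z\leq\pi/m\}$ has an arc length parametrization $\gamma:[0,\infty)\to\C$ with
\begin{gather*}
\sup_{s\geq0}|\gamma(s)-se^{i\alpha}|+\int_0^\infty|\gamma'-e^{i\alpha}|^2\,ds<\infty,\\
\dist(\gamma(s),e^{i\alpha}\R)\leq C s^{-1}\sqrt{\log s},\qquad s\geq2;
\end{gather*}
\item[(iii)] For the solution \eqref{SS}, the Hausdorff distance between $\Gamma(t)$ and $\p\mathcal C_{m,\alpha}$ is at most $Ct^{1/3}$. As $t\to0$, the length measure of $\Gamma(t)$ converges weakly to that of $\p\mathcal C_{m,\alpha}$, and $\mathbf 1_{\Omega^-(t)}\to\mathbf 1_{\mathcal C_{m,\alpha}}$ almost everywhere.
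\end{itemize}
\end{thm}

When four or more rays meet, either of the fluids can become the connected one.

\begin{thm}\label{MT2}
Let $\mu_\pm>0$, $m\geq2$, and $\alpha\in(0,\pi/m)$. Then there is a second profile satisfying {\rm(ii)} and {\rm(iii)}, for which $\Omega^-$ is connected and $\Omega^+$ has $m$ components. Hence \eqref{P} has two different solutions with initial datum $\mathcal C_{m,\alpha}$, both smooth for $t>0$.
\end{thm}

A corner is a Lipschitz graph, but Theorem~\ref{MT1} cannot be proved in the class of graphs. By a \emph{graph solution} on $[0,T)$ we mean a function
\[
f\in{\rm C}([0,T),H^1(\R))\cap\bigcap_{k\in\N}{\rm C}^1((0,T),H^k(\R))
\]
such that $\Omega^-(t)=\{y<f(t,x)\}$ solves \eqref{P} classically, with $v^\pm(t)\in L_2(\Omega^\pm(t))$, for $0<t<T$. No bound on the slope is required as $t\to0$. The solutions constructed in \cite{MM21} are of this type.

\begin{thm}\label{MT3}
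Given $\mu_\pm>0$, there exists $K_0\geq1$ such that the following holds for all $K\geq K_0$ and $f_0(x):=K\max\{1-|x|,0\}$:
\begin{itemize}
\item[(i)] There is no graph solution with $f(0)=f_0$, for any $T>0$;
\item[(ii)] If $f_n$ are graph solutions on $[0,T_n)$ and $f_n(0)\to f_0$ in $H^1(\R)$, then $T_n\to0$;
\item[(iii)] If $m=1$ and $\cot\alpha=K$, the curve $\Gamma$ constructed in Theorem~\ref{MT1} is not a smooth graph over the imaginary axis.
\end{itemize}
\end{thm}

Thus the existence theorem of \cite{MM21} extends neither to $W^1_\infty(\R)$ nor to any $W^s_p(\R)$ with $s<1+1/p$, within the class of graph solutions. By (ii), its maximal existence time is finite for some data in ${\rm C}^\infty_0(\R)$. For turning caused by gravity in the absence of surface tension we refer to \cite{CCFGL}.

We construct the profiles by solving a truncated problem with the Leray--Schauder degree and removing the truncation. This strategy is familiar from large self-similar solutions to the Navier--Stokes equations \cite{JS14,KT16}. Degree theory for expanders of the mean curvature flow is developed in \cite{BW18}, and nonuniqueness at a junction is known for the curvature flow of networks \cite{MS11}. For \eqref{P} there is no comparison principle, and the energy does not control the curvature: either fluid may form pockets joined by thin films, across which the pressure changes at almost no cost. The key estimate is Lemma~\ref{L:P}. The functions $p^\pm+\mu_\pm|z|^2/2$ are subharmonic with zero Neumann data, which bounds the pressures from above. Near the \emph{joint} minimum of these two functions, the Laplace--Young condition bounds the curvature from one side, and this is enough to bound the pressures from below. Self-contact is then impossible, because an expanding pocket would have to be fed through a point.

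We do not address uniqueness for $m=1$, stability, or the decay of the curvature at infinity.

\subsection*{Notation}
The Euclidean scalar product of $z,w\in\C$ is $z\cdot w$, and $B_r(z)$ is the open disc, with $B_r:=B_r(0)$. We write $|U|$ for the area of $U$, $\|\cdot\|_2$ for the $L_2$-norm, and $x_+:=\max\{x,0\}$. The functions equal to $p^\pm$ and $v^\pm$ in $\Omega^\pm$ are denoted by $p$ and $v$. The curvature of a boundary arc \emph{with respect to} a domain is nonnegative where that domain is convex. The Laplace--Young condition thus says that the curvature with respect to either fluid is its pressure minus the pressure of the other fluid.

\subsection*{Outline}
Section~\ref{Sec:2} introduces the truncated problem and contains the a priori estimates. In Section~\ref{Sec:3} we solve this problem and prove Theorems~\ref{MT1} and~\ref{MT2}. Theorem~\ref{MT3} is established in Section~\ref{Sec:4}. Two geometric lemmas are proved in Appendices~\ref{Sec:A} and~\ref{Sec:B}.

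\section{Some a priori estimates in a circular sector}\label{Sec:2}

In this section and the next we fix $m\geq1$, $\omega_0:=\pi/m$, and $0<\alpha_0<\min\{\omega_0,\pi/2\}$. Constants may depend on these numbers and on $\mu_\pm$. We deform the pair $(\omega_0,\alpha_0)$ to the flat configuration $(\pi,\pi/2)$ along the path
\[
\cP:=\big([\omega_0,\pi]\times\{\alpha_0\}\big)\cup\big(\{\pi\}\times[\alpha_0,\pi/2]\big).
\]
With $\beta:=\min\{\alpha_0,\omega_0-\alpha_0\}$ we have $\beta\leq\alpha\leq\omega-\beta$ for all $(\omega,\alpha)\in\cP$. Given $(\omega,\alpha)\in\cP$, let
\[
\be:=e^{i\alpha},\qquad S:=\{0<\arg z<\omega\},\qquad S_r:=S\cap B_r.
\]
The two closed rays bounding $S$ are called its edges.

Let $\gamma\in{\rm C}^1([0,L],\C)$ be parametrized by arc length, and set
\[
a:=\gamma(0),\qquad R:=|\gamma(L)|,\qquad \rho:=\min|\gamma|,\qquad \nu:=i\gamma'.
\]
We call $\gamma$ \emph{admissible} if it is injective and
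\begin{itemize}
\item $a\in(-R,R)$, $a>0$ if $\omega<\pi$, and $\gamma'(0)=i$;
\item $\gamma((0,L))\subset S_R$, $\gamma(L)\in S$, and $\gamma(L)\cdot\gamma'(L)>0$.
\end{itemize}
Such an arc divides $S_R$ into two Lipschitz domains $\Omega^\pm$, where $\Omega^-$ is the one adjacent to the interval $(a,R)$. Given $\lambda\in(0,1]$, let $p^\pm\in H^1(\Omega^\pm)$ vanish on $\p B_R$ and satisfy
\begin{equation}\label{Wp}
\int_{\Omega^\pm}\nabla p^\pm\cdot\nabla\varphi\,dz=\pm\lambda\mu_\pm\int_\gamma\varphi\,z\cdot\nu\,ds
\end{equation}
for all $\varphi\in H^1(\Omega^\pm)$ that vanish on $\p B_R$. Since $z$ is tangent to the edges, \eqref{Wp} is equivalent to
\begin{equation}\label{Wq}
\int_{\Omega^\pm}\nabla q^\pm\cdot\nabla\varphi\,dz=-2\lambda\mu_\pm\int_{\Omega^\pm}\varphi\,dz,\qquad q^\pm:=p^\pm+\frac{\lambda\mu_\pm}{2}|z|^2.
\end{equation}
These mixed problems have unique solutions, which are continuous on $\ov{\Omega^\pm}$, cf.\ \cite{St60}. An admissible arc $\gamma\in H^2((0,L),\C)$ is a \emph{$\lambda$-solution} if
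\begin{equation}\label{TP}
\gamma''=-\kappa\nu\quad\text{with}\quad\kappa=(p^--p^+)\circ\gamma,\qquad\text{and}\qquad\gamma'(L)=\be.
\end{equation}

We record three elementary facts. First, if $\gamma$ is a $1$-solution and $0<h\leq1$, then $h^{-1}\gamma(h\,\cdot)$ is an $h^3$-solution, with pressure $hp(h\,\cdot)$.

Second, a $\lambda$-solution is of class ${\rm C}^{1,1/2}$. Reflection in the edges and repeated use of the Schauder estimates for the Neumann problem show that the union of $\gamma$ and its mirror image in $\R$ is smooth in $B_R$. Likewise, $p^\pm$ is smooth in $\ov{\Omega^\pm}\cap B_R$, except possibly at the origin if $\omega<\pi$.

Third, if $U\subset\Omega^\pm$ is open and $k\in\R$, then testing \eqref{Wq} with $(q^\pm-k)_+\mathbf 1_U$ gives
\begin{equation}\label{MP}
q^\pm\leq k\ \text{ on $\p U\cap(\Omega^\pm\cup\p B_R)$}\quad\Longrightarrow\quad q^\pm\leq k\ \text{ in $U$}.
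\end{equation}

The first lemma is the energy identity. It involves the dissipation and two families of polar rectangles,
\begin{align*}
D&:=\sum_\pm\frac1{\lambda\mu_\pm}\int_{\Omega^\pm}|\nabla p^\pm|^2\,dz,\\
T^-(r,r')&:=\{r<|z|<r',\ 0<\arg z<\beta/2\},\\
T^+(r,r')&:=\{r<|z|<r',\ \omega-\beta/2<\arg z<\omega\}.
\end{align*}

\begin{lemma}\label{L:E}
Every $\lambda$-solution satisfies, for $s\in[0,L]$,
\begin{equation}\label{E1}
D+s+\frac12\int_s^L|\gamma'-\be|^2\,ds'=\gamma(s)\cdot\be
\end{equation}
and
\begin{equation}\label{E2}
D\leq\rho,\qquad s\leq|\gamma(s)|\leq s+2\rho,\qquad\int_0^L|\gamma'-\be|^2\,ds\leq4\rho.
\end{equation}
If $\alpha<\pi/2$ then $a>0$, and if $\alpha=\pi/2$ then $\gamma(s)=is$. Moreover, there is $N=N(\beta)\geq4$ such that $T^\pm(N\rho,R)\subset\Omega^\pm$.
\end{lemma}
\begin{proof}
We choose $\varphi=p^\pm$ in \eqref{Wp}. As $\gamma(0)\cdot\gamma'(0)=0$, we get
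\begin{equation}\label{E0}
D=\int_0^L(p^+-p^-)\,\gamma\cdot\nu\,ds=\int_0^L\gamma\cdot\gamma''\,ds=\gamma(L)\cdot\be-L.
\end{equation}
This is \eqref{E1}, because $|\gamma'-\be|^2/2=1-\gamma'\cdot\be$. At a parameter $s_*$ with $|\gamma(s_*)|=\rho$ it follows that $D+s_*\leq\rho$, hence $|a|\leq2\rho$. Together with \eqref{E1} this gives \eqref{E2}.

For $s=0$ the right side of \eqref{E1} is $a\cos\alpha$. If $\alpha<\pi/2$, then $\gamma'(0)\neq\be$, and so $a>0$. If $\alpha=\pi/2$, then $\gamma'\equiv i$ and $D=0$, and \eqref{Wp} gives $a=-\gamma\cdot\nu=0$.

Finally, \eqref{E2} implies $|\gamma(s)-s\be|\leq2\rho+2(\rho|\gamma(s)|)^{1/2}$. If $N$ is large, then $|\arg\gamma(s)-\alpha|<\beta/2$ whenever $|\gamma(s)|>N\rho$. The last assertion follows.
\end{proof}

\begin{lemma}\label{L:up}
There exists $\rho_1\geq1$ such that every $1$-solution with $L\geq2N\rho$ satisfies $\rho\leq\rho_1$.
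\end{lemma}
\begin{proof}
We may assume that $\alpha<\pi/2$. Then $a>0$ and $S_\rho\subset\Omega^+$. Since $R\geq L$, Lemma~\ref{L:E} gives $|\Omega^-|\geq cR^2$. Testing \eqref{Wq} with $\varphi=|z|^{-2}-R^{-2}$, we find
\[
2\mu_-\frac{|\Omega^-|}{R^2}=\int_{\Omega^-}\nabla p^-\cdot\nabla\varphi\,dz\leq CD^{1/2}\rho^{-2}\leq C\rho^{-3/2}.\qedhere
\]
\end{proof}

In the next two lemmas we fix $\rho_*\in(0,1]$ and consider $\lambda$-solutions such that
\begin{equation}\label{H}
\rho\leq\rho_1,\qquad\text{and}\qquad\rho\geq\rho_*\ \text{ if $\omega<\pi$}.
\end{equation}
By \eqref{E2} they satisfy $\|\nabla p\|_2\leq C\sqrt\lambda$. The following estimate is the main step of the proof. It does not depend on how closely different parts of $\gamma$ approach each other.

\begin{lemma}\label{L:P}
Let $\gamma$ be a $\lambda$-solution satisfying \eqref{H}, and let $2\rho_1<r\leq R$. Assume that $\gamma$ meets $\p B_r$ exactly once, and that $|p^\pm-\ov p|\leq M$ on $\ov{\Omega^\pm}\cap\p B_r$ for some $\ov p\in\R$. Then
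\[
|p^\pm-\ov p|\leq C\qquad\text{in $\Omega^\pm\cap B_r$},
\]
where $C$ depends only on $\rho_*$ and on upper bounds for $r$ and $M$.
\end{lemma}
\begin{proof}
We subtract $\ov p$ from $p^\pm$ and $q^\pm$. The upper bound follows from \eqref{MP}. For the lower bound let
\[
q_0:=\min_\pm\ \min_{\ov{\Omega^\pm}\cap\ov{B_r}}q^\pm,
\]
and let $j\in\{+,-\}$ and $z_0$ be such that $q^j(z_0)=q_0$. We set
\[
\Omega:=\Omega^j\cap B_r,\qquad\mu:=\lambda\mu_j,\qquad w:=(q^j-q_0)/\mu.
\]
Then $\Omega$ is a Jordan domain, $\Sigma_0:=\p\Omega\cap\p B_r$ is an arc, $w\geq0$, $\Delta w=2$, and the normal derivative of $w$ vanishes on $\p\Omega\setminus\Sigma_0$. We may assume that $w>1$ on $\Sigma_0$, since otherwise $q_0\geq-M-\mu$.

As $q_0$ is the minimum over \emph{both} fluids, the curvature of $\gamma$ with respect to $\Omega$ satisfies
\begin{equation}\label{one}
p^j-p^{-j}\leq(q_0+\mu)-\Big(q_0-\frac{\lambda\mu_{-j}}2r^2\Big)\leq k_0\qquad\text{on $\gamma\cap\{w<1\}$},
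\end{equation}
where $k_0:=(\mu_++\mu_-)(1+r^2)$.\medskip

\noindent\emph{Step 1: A sublevel set has definite area.} We claim that
\begin{equation}\label{area}
|\{z\in\Omega\,:\,w(z)\leq3\}|\geq c>0.
\end{equation}
Suppose first that $\omega<\pi$, $j=+$, and $w(0)<1$. The function $w-|z|^2/2$ is harmonic in $S_{\rho_*}\subset\Omega$, has zero Neumann data on the edges, and is continuous at $0$. Its mean over $S_{\rho_*}$ is therefore $w(0)$. Thus the mean of $w$ is at most $3/2$, and $w\leq3$ on at least half of $S_{\rho_*}$.

In all other cases $w$ is smooth up to the boundary on $\{w<1\}$. By Sard's theorem, for almost every $t\in(0,1)$ the set $\{w=t\}$ is a finite union of disjoint smooth closed curves and cross-cuts of $\Omega$. They avoid $\Sigma_0$ and the corners of $\Omega$, and $\nabla w\neq0$ on them. One of them, say $\Lambda_t$, separates $z_0$ from $\Sigma_0$. Let $\ell(t)$ be its length, and let $U_t$ be the Jordan domain that it cuts off from $\Sigma_0$. By \eqref{MP} and the strong maximum principle, $w<t$ in $U_t$. Hence $U_t$ is the component of $\{w<t\}$ whose closure contains $z_0$, and $b(t):=|U_t|$ is nondecreasing. The divergence theorem and the coarea formula give, for almost every $t$,
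\begin{equation}\label{Tal}
\ell(t)^2\leq\int_{\Lambda_t}|\nabla w|\,ds\int_{\Lambda_t}\frac{ds}{|\nabla w|}\leq2b(t)b'(t),
\end{equation}
as in Talenti's level set argument \cite{T76}.

The set $\p U_t\setminus\Lambda_t$ is empty or a single arc, and the only corner of $\Omega$ that it can contain is $a$. If it contains $a$, we double $U_t$ by reflection in $\R$, which makes the remaining boundary arc smooth. In view of \eqref{one}, Lemma~\ref{L:A} applies in either case. It shows that
\[
b(t)\leq2\pi\ell(t)^2\qquad\text{whenever}\qquad b(t)\leq\frac{\pi}{128k_0^2}.
\]
Consequently, either $b(t)>\pi/(128k_0^2)$ for some $t$, or \eqref{Tal} gives $b'\geq1/(4\pi)$ almost everywhere in $(0,1)$. This proves \eqref{area}.\medskip

\noindent\emph{Step 2: Conclusion.} Since $q^j\geq-M$ on $\Sigma_0$, we may test \eqref{Wq} with $\varphi:=(-M-q^j)_+\mathbf 1_{\Omega}$. This yields
\[
2\mu\int_\Omega\varphi\,dz\leq\int_\Omega|\nabla q^j|^2\,dz\leq2\mu D+2\pi\mu^2r^4\leq C\mu.
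\]
On the set in \eqref{area} we have $\varphi\geq-M-q_0-3\mu$. Therefore $q_0\geq-C$.
\end{proof}

We next derive bounds that are independent of $L$. Let $r_0:=N\rho_1$ and, if $L\geq2r_0$, let $c_\pm$ be the mean of $p^\pm$ over $T^\pm(r_0,2r_0)$.

\begin{lemma}\label{L:loc}
Given $r\geq r_0$, there exists $C_r=C(r,\rho_*)$ such that every $\lambda$-solution with \eqref{H} and $L\geq2r$ satisfies
\begin{gather}
|c_+-c_-|\leq C_r\sqrt\lambda+C/r,\label{loc1}\\
p^\pm-c_\pm\leq C_r\sqrt\lambda\quad\text{and}\quad|p^\pm-c_-|\leq C_r\qquad\text{in $\Omega^\pm\cap B_r$},\label{loc2}
\end{gather}
with $C$ independent of $r$. In particular, $|\kappa|\leq2C_r$ in $B_r$.
\end{lemma}
\begin{proof}
Poincar\'e's inequality gives
\begin{equation}\label{Poi}
\|p^\pm-c_\pm\|_{L_2(T^\pm(r_0,2r))}\leq C_r\sqrt\lambda.
\end{equation}
Let $\xi(z):=\eta(|z|/r)\chi(\arg z)\,iz$. Here $0\leq\eta\in{\rm C}_0^\infty((1,2))$ is fixed and nonzero, while $\chi\in{\rm C}_0^\infty((0,\omega))$ equals $1$ on $[\beta/2,\omega-\beta/2]$ and satisfies $|\chi'|\leq C$. By \eqref{TP} and \eqref{E2},
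\[
\Big|\sum_\pm\int_{\Omega^\pm}\dv(p^\pm\xi)\,dz\Big|=\Big|\int_\gamma\kappa\,\xi\cdot\nu\,ds\Big|=\Big|\int_0^L\gamma'\cdot(\xi\circ\gamma)'\,ds\Big|\leq Cr.
\]
The function $\dv\xi=\eta\chi'$ is supported in the two sets $T^\pm(r,2r)$, and its integrals over them are $\mp cr^2$ with a fixed $c>0$. Thus \eqref{loc1} follows from \eqref{Poi} and the bound for $\nabla p$.

By \eqref{E2}, the length of $\gamma$ in $\{r\leq|z|\leq2r\}$ is at most $r+2\rho\leq3r/2$. Hence the radii $r'\in(r,2r)$ for which $\gamma$ meets $\p B_{r'}$ exactly once form a set of measure at least $r/2$. By Fubini's theorem we can choose one of them such that
\[
\|\nabla p^\pm\|_{L_2(\Omega^\pm\cap\p B_{r'})}+\|p^\pm-c_\pm\|_{L_2(T^\pm(r,2r)\cap\p B_{r'})}\leq C_r\sqrt\lambda.
\]
Since $\Omega^\pm\cap\p B_{r'}$ is an arc, $|p^\pm-c_\pm|\leq C_r\sqrt\lambda$ on it. Now \eqref{loc2} follows from \eqref{MP}, \eqref{loc1}, and Lemma~\ref{L:P}.
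\end{proof}

The uniformity in $\lambda$ allows us to remove the second assumption in \eqref{H}.

\begin{lemma}\label{L:low}
There exists $\rho_0\in(0,1]$ such that every $1$-solution with $\alpha=\alpha_0$ and $L\geq1$ satisfies $\rho\geq\rho_0$.
\end{lemma}
\begin{proof}
Otherwise we obtain, by rescaling, $\lambda_n$-solutions $\gamma_n$ with $\rho_n=1$, $\lambda_n\to0$, and $L_n\to\infty$. We apply Lemma~\ref{L:loc} with $\rho_*=1$. Along a subsequence, the sectors converge to a sector $S$ and $\gamma_n\to\gamma$ in ${\rm C}^1_{\rm loc}([0,\infty))$. The limit is locally of class $W^2_\infty$, and
\[
\max\{1,s\}\leq|\gamma(s)|\leq s+2,\qquad\gamma'(0)=i,\qquad\gamma'-\be\in L_2((0,\infty)).
\]
We subtract $c_-$ from the pressures $p_n$. Letting first $n\to\infty$ and then $r\to\infty$ in \eqref{loc1}, we see that $c_+-c_-\to0$. Therefore
\begin{equation}\label{neg}
\limsup_{n\to\infty}\,\sup_{B_r}p_n\leq0\quad\text{for all $r$},\qquad\|\nabla p_n\|_2\to0.
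\end{equation}

Call $s>0$ \emph{free} if $\gamma(s)\in S$ and $\gamma(s')\neq\gamma(s)$ for all $s'\neq s$. The free parameters form an open set. As in the previous proof, some circle $\p B_r$ with $r_0<r<2r_0$ meets $\gamma$ at exactly one parameter, and by Sard's theorem we may assume that it does so transversally. This parameter is free. Let $I$ be the component of the set of free parameters which contains it. The two sides of $\gamma(I)$ are joined to the sets $T^\pm(r_0,2r_0)$ within $S\setminus\gamma$. By \eqref{neg} and the Poincar\'e and trace inequalities, $p_n$ tends to zero on both sides, and so do its traces, locally in $L_2$. Hence $\gamma(I)$ is a straight segment.

Suppose that $I$ has an end point $s_1\in(0,\infty)$. If $\gamma(s_1)$ were on an edge, then $\gamma$ would be tangent to this edge and the segment would be contained in it. Thus $\gamma(s_1)\in S$, and at least two of the finitely many arcs of $\gamma$ near this point pass through it. They are tangent to each other, since a transversal crossing would persist for $\gamma_n$.

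We choose coordinates centered at $\gamma(s_1)$ in which the segment contains $(0,\delta)\times\{0\}$. Near the origin, $\gamma_n$ consists of disjoint graphs, whose order may be assumed independent of $n$. Consider a graph adjacent to the one which converges to the segment, say the one above it. Its limit $g$ satisfies $g(0)=g'(0)=0$, and $g>0$ on $(0,\delta)$ because the parameters in $I$ are free. The trace of $p_n$ on the lower side of this graph tends to zero locally in $L_2((0,\delta))$. On the upper side it is at most $o(1)$, by \eqref{neg}. The Laplace--Young condition now shows that $g$ is concave on $(0,\delta)$, which is impossible.

It follows that $I=(0,\infty)$ and $\gamma'\equiv i\neq\be$. This contradicts $\gamma'-\be\in L_2((0,\infty))$.
\end{proof}

The last lemma of this section excludes self-contact.

\begin{lemma}\label{L:emb}
Let $\gamma_n$ be $1$-solutions with $\rho_n\leq\rho_1$ and $(\omega_n,\alpha_n)\to(\omega,\alpha)$. Assume that either $L_n=L\geq1$ for all $n$ or $L_n\to\infty$, and that $\gamma_n\to\gamma$ in ${\rm C}^1$ on compact intervals. Then $\gamma$ is injective and $\gamma(s)\in S$ for $s>0$.
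\end{lemma}
\begin{proof}
By \eqref{Wp}, the velocity $v=-\nabla p^\pm/\mu_\pm$ of a $1$-solution is divergence free in $S_R$ and has no flux through the edges. Thus $v=i\nabla\psi$ with a function $\psi\in H^1(S_R)$ such that
\begin{equation}\label{psi}
\psi=0\ \text{ on the edges},\qquad\psi(\gamma(s))=A(s):=\int_0^s\gamma\cdot\nu\,ds',\qquad\|\nabla\psi\|_2^2\leq C\rho.
\end{equation}
We denote these objects for $\gamma_n$ by $\psi_n$ and $A_n$, and define $A$ for the limit $\gamma$ by the same integral.

Let $z$ be a point of $\gamma$ and let $\delta>0$ be small. For large $n$ and all $\e\in(\delta,\sqrt\delta)$, the circle $\p B_\e(z)$ meets the domain of $\psi_n$ in a connected set. Integrating $|\nabla\psi_n|^2$ in polar coordinates about $z$, we find $\e_n\in(\delta,\sqrt\delta)$ for which the oscillation of $\psi_n$ on this set is at most $C|\log\delta|^{-1/2}$. If $z=\gamma(s)$, the circle meets $\gamma_n$ at a parameter within distance $2\sqrt\delta$ of $s$. If $z$ lies on an edge, the circle also meets the corresponding edge of the $n$th sector. Letting $n\to\infty$ and then $\delta\to0$, we conclude that
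\[
\gamma(s_1)=\gamma(s_2)\ \Longrightarrow\ A(s_1)=A(s_2),\qquad\gamma(s)\in\p S\ \Longrightarrow\ A(s)=0.
\]

If the immersion $\gamma$ is not injective, it contains a simple loop $\gamma|_{[s_1,s_2]}$. Then $|A(s_2)-A(s_1)|$ is twice the enclosed area, a contradiction. Next, $\gamma(s)\in S$ for small $s>0$, where we use Lemma~\ref{L:low} if $\omega<\pi$. If $s>0$ is the first parameter with $\gamma(s)\in\p S$, then $\gamma([0,s])$ and a path in $\p S$ form a Jordan curve. Since $z$ is tangent to the edges, $|A(s)|$ is twice the enclosed area. This is again a contradiction.
\end{proof}

\section{A topological framework for the profile equation}\label{Sec:3}

We now solve the truncated problem \eqref{TP}, and afterwards let $L\to\infty$.

\begin{thm}\label{T:ex}
Given $L\geq4N\rho_1$, there exists a $1$-solution for $(\omega,\alpha)=(\omega_0,\alpha_0)$ which has length $L$ and satisfies $\rho_0\leq\rho\leq\rho_1$.
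\end{thm}
\begin{proof}
\noindent\emph{Step 1: The fixed point problem.} To each element $(\phi,a)$ of the Banach space $X:=\{\phi\in{\rm C}([0,L])\,:\,\phi(0)=0\}\times\R$ we associate the arc
\[
\gamma(s):=a+i\int_0^se^{-i\phi}\,ds'.
\]
Let $\cO\subset\cP\times X$ consist of those $(\omega,\alpha,\phi,a)$ for which $\gamma$ is admissible, $\rho<2\rho_1$, and $a>0$ if $\alpha=\alpha_0$. This set is relatively open. With the pressures defined by \eqref{Wp} for $\lambda=1$, we set on $\cO$
\[
\Phi(s):=\int_0^s(p^--p^+)\circ\gamma\,ds',\qquad F(\omega,\alpha,\phi,a):=\Big(\phi-\Phi,\ \Phi(L)-\frac\pi2+\alpha\Big).
\]
Every zero of $F$ is a $1$-solution, with $\kappa=\phi'$.

The map $\Phi:\cO\to H^1((0,L))$ is continuous. Indeed, $\gamma\cup\p S_R$ consists of finitely many ${\rm C}^1$-arcs which meet at positive angles. A nearby configuration is therefore its image under a map ${\rm id}+\zeta$, where $\zeta$ has small Lipschitz norm, the parameter $s$ is preserved, and the circular boundary is mapped to the circular boundary. We extend $\zeta$ to the plane with the same Lipschitz constant and pull back \eqref{Wp}. The coefficients and the data of the resulting problems on $\Omega^\pm$ are uniformly close to the original ones. Continuity follows from the Lax--Milgram and trace theorems.\medskip

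\noindent\emph{Step 2: The zero set of $F$ is compact.} Consider a sequence of zeros. By Lemma~\ref{L:up} we have $\rho_n\leq\rho_1$, and by Lemma~\ref{L:low} condition \eqref{H} holds with $\rho_*=\rho_0$. Moreover, $L\leq R_n\leq L+2\rho_1$. Lemma~\ref{L:P}, with $r=R_n$ and $M=\ov p=0$, bounds the curvatures uniformly. Hence a subsequence converges in $\cP\times X$. By Lemma~\ref{L:emb}, the limit arc $\gamma\in W^2_\infty$ is injective and $\gamma((0,L])\subset S$. Also $|a|\leq2\rho_1<R$, and $\gamma(L)\cdot\gamma'(L)\geq L$ by \eqref{E1}.

To prove admissibility it remains to exclude that $|\gamma(s_0)|=R$ for some $s_0\in(0,L)$. In that case $\gamma$ is tangent to $\p B_R$, and $R-|\gamma(s)|\leq C|s-s_0|^2$. Near $\gamma(s_0)$, each $\gamma_n$ is a single polar graph. Let $p_n^{\rm out}$ be the pressure between this graph and $\p B_{R_n}$, let $p_n^{\rm in}$ be the other pressure, and set $d_n:=R_n-|\gamma_n|$. By \eqref{MP} we have $p_n^{\rm in}\circ\gamma_n\leq Cd_n$. As $p_n^{\rm out}$ vanishes on $\p B_{R_n}$, integration along radial segments gives, for small $\tau>0$,
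\[
\int_{s_0}^{s_0+\tau}|p_n^{\rm out}\circ\gamma_n|\,ds\leq C\|\nabla p_n\|_2\Big(\int_{s_0}^{s_0+\tau}d_n\,ds\Big)^{1/2}.
\]
Consequently,
\[
\limsup_{n\to\infty}\int_{s_0}^{s_0+\tau}(p_n^{\rm in}-p_n^{\rm out})\circ\gamma_n\,ds\leq C\tau^{3/2}.
\]
Thus, on $[s_0,s_0+\tau]$, the tangent of $\gamma$ turns towards the origin by at most $C\tau^{3/2}$. It follows that $\gamma(s_0+\tau)\cdot\gamma(s_0)\geq R^2-C\tau^{5/2}$. However, $|\gamma|\leq R$ implies
\[
\gamma(s_0+\tau)\cdot\gamma(s_0)\leq R^2-\tfrac12|\gamma(s_0+\tau)-\gamma(s_0)|^2\leq R^2-\tfrac14\tau^2
\]
for small $\tau$, a contradiction.

Hence $\gamma$ is admissible, and it is a $1$-solution by the continuity argument of Step~1. If $\alpha=\alpha_0$, then $a>0$ by Lemma~\ref{L:E}. The limit therefore belongs to $\cO$.\medskip

\noindent\emph{Step 3: The degree.} The compact zero set has a bounded neighborhood, with closure in $\cO$, on which $\Phi$ is bounded in $H^1((0,L))$. There $F$ is a compact perturbation of the identity. By the general homotopy invariance of the Leray--Schauder degree, cf.\ \cite{D85}, the degree of $F(\omega,\alpha,\cdot)$ around its zero set is constant on $\cP$.

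We compute it at $(\pi,\pi/2)$ by means of the homotopy
\[
F_\lambda(\phi,a):=(\phi-\lambda\Phi,\ \Phi(L)),\qquad\lambda\in[0,1].
\]
For $\lambda>0$, a zero of $F_\lambda$ is a $\lambda$-solution, so it equals $(0,0)$ by Lemma~\ref{L:E}. If $\phi=0$, then $\gamma\cdot\nu=-a$, and the first equality in \eqref{E0}, which holds for all admissible arcs, reads $D=a\Phi(L)$. Since $D>0$ for $a\neq0$, the number $\Phi(L)$ has the sign of $a$. Hence $(0,0)$ is also the only zero of $F_0$. The reduction property, applied to the subspace $\{0\}\times\R$, shows that its index is $1$. Therefore $F(\omega_0,\alpha_0,\cdot)$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
If $m=1$ and $\alpha=\pi/2$, the half-plane is a profile. The problem is invariant under Euclidean motions and under interchanging the fluids together with their viscosities. This reduces the case $m=1$, $\alpha>\pi/2$ to the angle $\pi-\alpha$. We may thus assume that $\alpha=\alpha_0<\pi/2$.

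Let $\gamma_n$ be the arcs from Theorem~\ref{T:ex}, with $L_n\to\infty$. By Lemma~\ref{L:loc}, the curvatures and the normalized pressures $p_n-c_-$ are locally bounded. A subsequence of $(\gamma_n)$ converges in ${\rm C}^1_{\rm loc}([0,\infty))$ to an arc $\gamma$ with
\begin{equation}\label{lim}
\gamma(0)\geq\rho_0,\qquad s\leq\gamma(s)\cdot\be\leq|\gamma(s)|\leq s+2\rho_1,\qquad\int_0^\infty|\gamma'-\be|^2\,ds\leq4\rho_1.
\end{equation}
By Lemma~\ref{L:emb}, $\gamma$ is a proper embedding with $\gamma((0,\infty))\subset S$. Near each of its points, the arcs $\gamma_n$ (reflected in $\R$, near $\gamma(0)$) are single graphs which converge in ${\rm C}^1$. After flattening these graphs and passing to a further subsequence, the pressures converge locally weakly in $H^1$, and their traces converge locally in $L_2$. Hence \eqref{Wp} holds in the limit for test functions with bounded support, and $\kappa=p^--p^+$. By lower semicontinuity and \eqref{E1}, the dissipation in $S$ satisfies
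\begin{equation}\label{limD}
D\leq\min|\gamma|.
\end{equation}
Successive reflections in the edges, and the regularity argument from Section~\ref{Sec:2}, produce a profile. Since $\gamma(0)>0$ and $\gamma$ does not return to the edges, this profile satisfies (i).

We turn to (ii). The stream function $\psi$ of the profile is odd with respect to the real axis, $\nabla\psi\in L_2(\C)$, and $\psi\circ\gamma=A$ as in \eqref{psi}. Let $z=\gamma(s)$, $s\geq2$, and $r:=|z|$. We choose $\e\in(1/(2r),1/r)$ such that the oscillation of $\psi$ on $\p B_\e(z)$ is at most $C$. The mean of $\psi$ over $\p B_{r}(z)$ is bounded, by the trace and Poincar\'e inequalities in $B_{3r}$, where $\psi$ has mean zero. The means over $\p B_\e(z)$ and $\p B_r(z)$ differ by at most $C\sqrt{\log(r/\e)}$. Thus $|\psi|\leq C\sqrt{\log r}$ on $\p B_\e(z)$. Let $s'>s$ be the first parameter at which $\gamma$ meets this circle. Then $s'-s\leq2\rho_1+1$ by \eqref{lim}, and
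\[
|A(s')-A(s)|=\Big|\int_s^{s'}(\gamma-z)\cdot\nu\,d\sigma+z\cdot i(\gamma(s')-z)\Big|\leq C.
\]
Therefore $|A(s)|\leq C\sqrt{\log s}$. Now $(\arg\gamma)'=-A'/|\gamma|^2$, and $\arg\gamma(s)\to\alpha$ by \eqref{lim}. Integration by parts gives
\[
|\arg\gamma(s)-\alpha|\leq\frac{|A(s)|}{s^2}+2\int_s^\infty\frac{|A(\sigma)|}{\sigma^3}\,d\sigma\leq C\frac{\sqrt{\log s}}{s^2}.
\]
Together with \eqref{lim} this proves (ii).

Finally, the arc length parametrization $h\gamma(\cdot/h)$ of the corresponding part of $\Gamma(t)$ differs from $s\mapsto s\be$ by at most $Ch$, where $h=(3t)^{1/3}$. This implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
The interior of the complement of $\mathcal C_{m,\alpha}$ is $e^{i\pi/m}\mathcal C_{m,\pi/m-\alpha}$. We apply Theorem~\ref{MT1} with the angle $\pi/m-\alpha$ and with the fluids interchanged, and rotate by $\pi/m$. In the resulting profile $\Omega^-$ is connected, whereas in the profile of Theorem~\ref{MT1} it has $m\geq2$ components.
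\end{proof}

\section{Sharp corners and the graph formulation}\label{Sec:4}

A retreating tip which remains a graph cannot collect the fluid in a lobe. It stays narrow, and we show that it then dissipates more energy than its retreat releases.

For a graph solution we set
\[
E(f):=\int_\R\big(\sqrt{1+f'^2}-1\big)\,dx,\qquad D(t):=\sum_\pm\mu_\pm\int_{\Omega^\pm(t)}|v^\pm|^2\,dz.
\]
Let $\widetilde\kappa\in H^1(\Omega^-(t))$ be an extension of $\kappa$. The function $p-\widetilde\kappa\mathbf 1_{\Omega^-(t)}$ has no jump, so its gradient is orthogonal to the divergence free field $v\in L_2(\C)$. This gives the energy identity
\begin{equation}\label{EI}
\frac{d}{dt}E(f)=\int_{\Gamma(t)}\kappa V\,ds=\int_{\Omega^-(t)}v\cdot\nabla\widetilde\kappa\,dz=-D(t).
\end{equation}
Given $\zeta\in\C$ and $r>0$, let $\varphi(z):=(r-|z-\zeta|)_+$ and $M^\pm(\zeta,r,t):=\|\varphi\|_{L_2(\Omega^\pm(t))}$. The time derivative of $(M^\pm)^2$ is $2\int_{\Omega^\pm(t)}\varphi\,v\cdot\nabla\varphi\,dz$. Therefore
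\begin{equation}\label{TR}
|M^\pm(\zeta,r,t)-M^\pm(\zeta,r,0)|\leq\int_0^t\|v\|_2\,dt'\leq C\Big(t\int_0^tD\,dt'\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT3}]
The constants in this proof depend only on $\mu_\pm$. As (i) is a special case of (ii), we start with (ii). Assume that $T_n>t_0>0$ along a subsequence. We may take $t_0$ as small as we wish, depending on $K$. Let $z_0:=(0,K)$ and $z_{\pm1}:=(\pm1,0)$ be the corners of $f_0$. Omitting the index $n$, we set
\[
\ell:=(Kt_0)^{1/3},\qquad\cD:=\int_0^{t_0}D\,dt,\qquad\delta:=\sup_{0\leq t\leq t_0}\ \max_j\ \dist(z_j,\Gamma(t)).
\]
Uniformly for $r\leq1$, and with $o(1)$ referring to $n\to\infty$, we have
\begin{equation}\label{M0}
M^\pm(z_j,r,0)\geq cK^{-1/2}r^2-o(1),\qquad M^-(z_0,r,0)\leq CK^{-1/2}r^2+o(1).
\end{equation}

\noindent\emph{Step 1: An upper bound for the dissipation.} If $B_r(z_j)$ does not meet $\Gamma(t)$, then one of the numbers $M^\pm(z_j,r,t)$ vanishes. Hence \eqref{TR} and \eqref{M0} yield
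\[
\min\{\delta,1\}^2\leq C(Kt_0\cD)^{1/2}+o(1).
\]
Since $\cD\leq E(f_0)+o(1)$, we have $\delta<1/2$ if $t_0$ is small and $n$ is large. Inscribing in $\Gamma(t_0)$ a polygon whose three vertices are within distance $\delta$ of the points $z_j$, we obtain $E(f(t_0))\geq E(f_0)-6\delta$. Thus $\cD\leq6\delta+o(1)$, by \eqref{EI}. For large $n$, the two inequalities imply
\begin{equation}\label{UB}
\delta+\cD\leq C_1\ell.
\end{equation}
Let $r_1:=(C_1+4)\ell$, which we may assume is at most $1$. From \eqref{TR}, \eqref{M0}, and \eqref{UB} we get, for large $n$,
\begin{equation}\label{thin}
M^-(z_0,r_1,t)\leq CK^{-1/2}\ell^2,\qquad0\leq t\leq t_0.
\end{equation}

\noindent\emph{Step 2: A lower bound for the dissipation.} Given $t\in(0,t_0]$, we choose a point $(x,f(t,x))$ within distance $C_1\ell$ of $z_0$. By Lemma~\ref{L:B}, there is an interval $J$ with end point $x$ and length $r:=\min\{\ell,cD(t)^{-1/2}\}$ on which $f(t,\cdot)\geq f(t,x)-\ell$. The rectangle
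\[
J\times\big(f(t,x)-2\ell,\,f(t,x)-\ell\big)
\]
lies in $\Omega^-(t)\cap B_{r_1-\ell}(z_0)$. Therefore $M^-(z_0,r_1,t)\geq\ell(r\ell)^{1/2}$, and \eqref{thin} gives $r\leq C\ell/K$. For large $K$ this means that $D(t)\geq cK^2/\ell^2$. Integrating in time, we arrive at
\[
\cD\geq cK^2t_0/\ell^2=cK\ell.
\]
This contradicts \eqref{UB} if $K\geq K_0$, and (ii) follows.

To prove (iii), assume that $\Gamma$ is a smooth graph over the imaginary axis. After a rotation we apply the same argument to the solution \eqref{SS}, with the single corner $z_0=0$. The estimates \eqref{TR} and \eqref{M0} remain valid. The inequality $\cD\leq6\delta$ now follows from \eqref{limD}: with $D$ as in that formula, scaling gives
\[
\cD=2(3t_0)^{1/3}D\leq2(3t_0)^{1/3}\min|\gamma|=2\delta.
\]
The rest of the proof is unchanged.
\end{proof}

\appendix
\section{An isoperimetric inequality under a one-sided curvature bound}\label{Sec:A}

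The following lemma was used in the proof of Lemma~\ref{L:P}. The bisection argument in its proof is the classical one for the theorem of Pestov and Ionin \cite{PI59}, see also \cite{PZ22}.

\begin{lemma}\label{L:A}
Let $U$ be a Jordan domain whose boundary is the disjoint union of a compact curve $\Lambda$ of length $\ell$ and an open, possibly empty, ${\rm C}^2$-arc $\Sigma$. Assume that the curvature of $\Sigma$ with respect to $U$ is at most $k_0>0$. If $|U|\leq\pi/(64k_0^2)$, then $|U|\leq\pi\ell^2$.
\end{lemma}
\begin{proof}
We may assume that $k_0=1$ and $\ell<1/8$. Every disc in $U$ has radius at most $1/8$. By the curvature bound, each point of $\Sigma$ has a neighborhood $W$ with the following property:
\begin{itemize}
\item[$(*)$] for $y\in\Sigma\cap W$, the closed disc of radius $1/2$ which is tangent to $\Sigma$ at $y$ from the side of $U$ meets $\p U\cap W$ only at $y$.
\end{itemize}
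For $y\in\Sigma$, let $B^y$ be the largest open disc in $U$ which is tangent to $\Sigma$ at $y$. By $(*)$, it touches $\p U$ at a second point.

We claim that no disc $B\subset U$ touches $\Sigma$ at two points $y_1\neq y_2$. Otherwise, let $\Sigma'$ be the closed subarc of $\Sigma$ between them, and let $y$ be its midpoint. Then $B^y$ touches $\Sigma'$ at a second point. This is clear if $B^y=B$. If $B^y\neq B$ and $B^y$ touches $\p U$ at $y'\notin\Sigma'$, consider the two radii of $B$ ending at $y_1,y_2$ and the two radii of $B^y$ ending at $y,y'$. They form cross-cuts of $U$ with interlaced end points, so they meet at some $x\in U$. This point has two different nearest points on $\p U$. On a radius of an inscribed disc which ends on $\p U$, only the center can have this property. Hence $B$ and $B^y$ have the same center and coincide, a contradiction.

Repeating the construction, we obtain nested subarcs, shrinking to a point of $\Sigma$, whose two end points are touched by one disc in $U$. This contradicts $(*)$ and proves the claim.

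Consequently, every $B^y$ touches $\Lambda$. Each $x\in U$ has a nearest boundary point $y$, and either $y\in\Lambda$ or $x\in B^y$. Thus $\dist(x,\Lambda)\leq1/4$, and the smallest closed disc containing $U$ has radius less than $1/2$. By the curvature bound, its boundary circle cannot touch $\Sigma$. Its center lies in the convex hull of the touching points, all of which belong to $\Lambda$. Its radius is therefore at most $\ell$.
\end{proof}

\section{An estimate for graphs of arbitrary slope}\label{Sec:B}

The dissipation bounds the width of the tips of a graph from below, with a constant that is independent of the slope. The choice of the base point in the proof is the standard doubling argument, cf.\ \cite{PQS07}.

\begin{lemma}\label{L:B}
There is an absolute constant $c>0$ with the following property. Let $f\in{\rm C}^\infty(\R)$ and $\Omega^\pm=\{\pm(y-f(x))>0\}$, and let $p^\pm\in{\rm C}^1(\ov{\Omega^\pm})$ satisfy $p^--p^+=\kappa$ on the graph $\Gamma$ of $f$. If $x_0\in\R$, $r>0$, and $r\|\nabla p\|_2\leq c$, then $f\geq f(x_0)-r$ on one of the intervals $[x_0-r,x_0]$ and $[x_0,x_0+r]$.
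\end{lemma}
\begin{proof}
Let $u:=f'/\sqrt{1+f'^2}$, so that $u'=-\kappa$. Let $d(x)$ be the supremum of all $d$ such that the oscillation of $u$ on $[x-d,x+d]$ is at most $1/4$. If $r\leq d(x_0)$, the assertion holds on the right interval when $u(x_0)\geq0$, and on the left interval otherwise. It thus suffices to show that $d(x_0)\|\nabla p\|_2>c$ whenever $d(x_0)$ is finite.

In that case $d$ is finite, positive, and continuous. Starting at $x=x_0$, we replace $x$ by a point $x'$ with $|x'-x|\leq201d(x)$ and $d(x')<d(x)/2$, as long as such a point exists. The points remain in a bounded set, so the process terminates, and it does not increase $d$. The product $d\,\|\nabla p\|_2$ is scale invariant. We may therefore assume that
\[
d(0)=1,\qquad d\geq1/2\quad\text{on $[-201,201]$},
\]
and we have to show that $\e:=\|\nabla p\|_2$ cannot be arbitrarily small.

Over every interval of length $1$ centered in $[-201,201]$, the tangent angle of $\Gamma$ varies by less than $\pi/4$. Let $z$ be a point of $\Gamma$ over $[-201,201]$, and let $Q_z$ be the rectangle centered at $z$ with half-sides $1/8$ in the tangential direction and $1/4$ in the normal direction. In $Q_z$, the curve $\Gamma$ is a single $1$-Lipschitz graph over its tangent line. Let $s$ denote arc length, with $z$ corresponding to $s_z$, and let $k(s)$ be the mean of $\kappa$ over $[s-1/16,s+1/16]$. The trace and Poincar\'e inequalities in $Q_z\cap\Omega^\pm$ yield
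\[
\int_{|s-s_z|<1/16}\big(|\kappa-k|^2+|\p_sk|^2\big)\,ds\leq C\int_{Q_z}|\nabla p|^2\,dz.
\]
For points spaced by $1/8$ in arc length, these rectangles have bounded overlap. Hence
\begin{equation}\label{B1}
\int_{\Gamma\cap\{|x|\leq201\}}\big(|\kappa-k|^2+|\p_sk|^2\big)\,ds\leq C\e^2.
\end{equation}
Since $d(0)=1$ and $dx\leq ds$, we obtain
\[
\frac14\leq\int_{-1}^1|\kappa|\,dx\leq2\max_{\Gamma\cap\{|x|\leq1\}}|k|+C\e.
\]
If $\e$ is small, then $|k(s_0)|\geq1/16$ at some point over $[-1,1]$. By \eqref{B1}, $|k|\geq1/32$ on $[s_0,s_0+200]$, and so
\[
\Big|\int_{s_0}^{s_0+200}\kappa\,ds\Big|\geq\frac{200}{32}-C\e>\pi.
\]
This is impossible for a graph.
\end{proof}

\end{document}
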